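\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Nf}{\mathcal N_{\rm f}}
\newcommand{\Np}{\mathcal N_\perp}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Imm}{\operatorname{Im}}
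\newcommand{\hc}{\mathrm{h.c.}}

\title{Condensate Depletion along the Gross--Pitaevskii Dynamics:\\
Smoothing Estimates and Moments of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound every moment of the condensate depletion, uniformly in $N$, along the exact evolution of $N$ bosons in the three-dimensional Gross--Pitaevskii regime. Three moments were known, for initial states with a bounded third moment of a correlated energy. We treat the same interactions and the same $H^6$ condensates, and we assume no energy bound and no correlation structure. The initial state needs bounded depletion moments and few particles of momentum above $N^{3/4}$. Product states and low-lying eigenstates of a trapped gas qualify. For them, the probability of $n$ excitations at a later time is at most $Ce^{-cn}+O(N^{-\infty})$. If the interaction is radially nonincreasing, the momentum condition is unnecessary and a stretched exponential moment stays bounded. The main new tool is a Kato smoothing estimate, uniform in energy, for few-body Hamiltonians with nonnegative pair potentials of any size.
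\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and summary}

A dilute Bose gas released from a trap is modelled by the Hamiltonian
\[
 H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}V(x_i-x_j),\qquad V(x)=N^2v(Nx),
\]
on $L^2_s(\R^{3N})$. Most particles follow the Gross--Pitaevskii (GP) equation. The number of remaining particles is the depletion. Its mean stays bounded if the initial excess energy is bounded \cite{BS,BK}. Chueng, Zhu and Wang \cite[Theorem 1]{CZW} bound its third moment when a correlated energy has a bounded third moment at the initial time. They leave higher moments and trapped initial states open.

We bound all moments of the depletion, for a class of states that includes trapped ground states and uncorrelated states. The earlier arguments control the interaction energy of the excitations at each time. We control only its time integral. This is possible at every energy, because collisions do not last long.

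\subsection{Setup and notation}

Throughout, $v\in C_c^\infty(\R^3)$ is nonnegative and radial. Let $f$ solve $-2\Delta f+vf=0$ with $f\to1$ at infinity. Put $w=1-f$, $f_N=f(N\cdot)$ and $w_N=w(N\cdot)$. Then $0\le w\le1$, and $w(x)=\mathfrak a/|x|$ for large $|x|$, where $8\pi\mathfrak a=\int vf$. For normalized $\phi_0\in H^6(\R^3)$, the equation
\begin{equation}\label{eq:GP}
 i\partial_t\phi_t=-\Delta\phi_t+8\pi\mathfrak a|\phi_t|^2\phi_t
\end{equation}
has a global solution in $C(\R;H^6)\cap C^1(\R;H^4)$ \cite{Caz}.

Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with fields $a_x,a_x^*$. Inner products are antilinear in the first argument. We write $p=-i\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\one(\cdot)$ for spectral projections. Set
\[
 \cN=\dG(1),\qquad \cK=\dG(p^2),\qquad
 \Np(t)=\dG(1-|\phi_t\rangle\langle\phi_t|),\qquad
 \Nf=\dG(\Theta),
\]
where $\Theta=\one(|p|>N^{3/4})$. A particle in the range of $\Theta$ is called \emph{fast}, and one in its kernel \emph{slow}. The range of $\one(\cN\le n)$ is $\cF^{\le n}$.

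For normalized $\Psi\in L^2_s(\R^{3N})$, let $\Psi(t)=e^{-itH_N}\Psi$ and $\PP_\Psi(A\ge n)=\|\one(A\ge n)\Psi\|^2$. Constants $C,c>0$ depend only on $v$, $\|\phi_0\|_{H^6}$ and the time horizon $T$, unless other dependence is indicated.

\subsection{Exact evolution and depletion}

The main estimate compares the tail of the depletion at time $t$ with its tail at time zero. It holds for every initial state.

\begin{mainthm}\label{thm:tail}
There is an absolute constant $\delta>0$ with the following property. Let $v\in C_c^\infty(\R^3)$ be nonnegative and radial, let $\phi_0\in H^6(\R^3)$ be normalized, and let $T>0$. There are $C,c>0$, and constants $C_{m,k}$ for $m,k\in\mathbb N$, such that
\begin{equation}\label{eq:tail}
\begin{split}
 \PP_{\Psi(t)}(\Np(t)\ge n)\le{}& C\,\PP_\Psi(\Np(0)\ge cn)+Ce^{-cn}\\
 &+C\,\PP_\Psi(\Nf>m)+C_{m,k}N^{-k}
\end{split}
\end{equation}
for all $N$, all normalized $\Psi\in L^2_s(\R^{3N})$, $|t|\le T$ and $0\le n\le N^\delta$. If $v$ is nonincreasing in $|x|$, the second line can be omitted.
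\end{mainthm}
\begin{proof}
See Section~\ref{sec:comparison}.
\end{proof}

For a family $(\Psi_N)$ of normalized initial states, consider two conditions.
\begin{itemize}
\item[(H1)] For every $k$, $\sup_N\langle\Psi_N,\Np(0)^k\Psi_N\rangle<\infty$.
\item[(H2)] For every $k$ there is $m$ such that $\PP_{\Psi_N}(\Nf>m)=O(N^{-k})$.
\end{itemize}
Condition (H1) is the desired conclusion at $t=0$. Condition (H2) allows any fixed number of particles to carry arbitrarily large energy.

\begin{mainthm}\label{thm:moments}
Let $v,\phi_0,T$ be as in Theorem~\ref{thm:tail}. Assume \emph{(H1)}. Assume also \emph{(H2)}, unless $v$ is nonincreasing in $|x|$. For a bounded self-adjoint one-particle operator $O$, put
$\mathcal X_O(t)=N^{-1/2}\sum_{j=1}^N(O_j-\langle\phi_t,O\phi_t\rangle)$.
Then, for every $k\in\mathbb N$, uniformly in $N$ and $|t|\le T$,
\[
 \langle\Psi_N(t),\Np(t)^k\Psi_N(t)\rangle\le C_k,\qquad
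 \langle\Psi_N(t),\mathcal X_O(t)^{2k}\Psi_N(t)\rangle\le C_k\|O\|^{2k}.
\]
Suppose moreover that $\sup_N\langle\Psi_N,e^{\kappa\Np(0)}\Psi_N\rangle<\infty$ for some $\kappa>0$. Then
\begin{equation}\label{eq:exptail}
 \PP_{\Psi_N(t)}(\Np(t)\ge n)\le Ce^{-cn}+C_kN^{-k}\qquad\text{for all }n,k.
\end{equation}
For nonincreasing $v$ the right side can be replaced by $Ce^{-c\min(n,N^\delta)}$, and the expectation of $\exp(c\,\Np(t)^\delta)$ is bounded. The constants here also depend on the initial family.
\end{mainthm}

\begin{mainthm}\label{thm:examples}
Let $v\in C_c^\infty(\R^3)$ be nonnegative and radial. All conclusions of Theorem~\ref{thm:moments} hold for the following families.
\begin{enumerate}
\item Product states $\Psi_N=\phi_0^{\otimes N}$, with normalized $\phi_0\in H^6$.
\item Normalized eigenvectors of $H_N+\sum_jU(x_j)$ whose eigenvalues lie within a fixed distance of the ground state energy. Here $U\in C^1(\R^3)$ tends to infinity at infinity, $\nabla U$ grows at most exponentially, and $U(x+y)\le C(U(x)+C)(U(y)+C)$. The condensate $\phi_0$ is the normalized minimizer of $\int(|\nabla\phi|^2+U|\phi|^2+4\pi\mathfrak a|\phi|^4)$ and is assumed to lie in $H^6$.
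\end{enumerate}
\end{mainthm}
\begin{proof}[Proof of Theorems~\ref{thm:moments} and~\ref{thm:examples}]
See Sections~\ref{sec:observables} and~\ref{sec:initial}.
\end{proof}

In particular, the evolution of a product state has depletion fraction $O(N^{-1})$, although for $v\ne0$ its energy exceeds the GP energy by order $N$.

\subsection{Few-body smoothing}

Let $H^{(m)}=\sum_{j=1}^mp_j^2+\sum_{i<j}v(x_i-x_j)$ on $L^2(\R^{3m})$, $m\ge2$. Define
\[
 \mathfrak S_m=\sup_{\|\psi\|=1}\int_\R\bigl\|\langle x_1-x_2\rangle^{-4}e^{-itH^{(m)}}\psi\bigr\|^2\dd t.
\]
The weight involves only one pair, and there is no energy cutoff.

\begin{mainthm}\label{thm:smooth}
Let $v\in C_c^\infty(\R^3)$ be nonnegative and radial. Then $\mathfrak S_m<\infty$ for every $m$. If $v$ is nonincreasing in $|x|$, then $\mathfrak S_m\le Cm^{28}$.
\end{mainthm}
\begin{proof}
See Section~\ref{sec:smooth}.
\end{proof}

\subsection{Relation to earlier work}

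Erd\H os, Schlein and Yau derived \eqref{eq:GP} from the many-body dynamics \cite{ESY}. Their result covers product states and gives no rate. Rates were obtained in \cite{Pickl,BOS}, and the optimal first-moment bound in \cite{BS,BK}. These works assume that the initial energy is close to the GP energy, which excludes product states. The norm approximation of \cite{COS} also starts from correlated states.

In equilibrium the depletion has exponential moments \cite{NR,BBR}. Ginzburg, Rademacher and De Palma \cite{GRD} propagate exponential moments in the mean-field regime, and list higher moments along the GP dynamics as an open problem. The closest result is the third-moment bound of \cite{CZW}, with its sixth-moment bound for $\mathcal X_O$. The examples there are built from the correlated generator by inversion or minimization. Theorem~\ref{thm:moments} replaces the orders three and six by arbitrary orders. The two sets of initial hypotheses are not nested, since \cite{CZW} controls only three initial moments.

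Smoothness in the sense of Kato \cite{Kato} is known for pair weights when the coupling is small, depending on $m$ \cite{IO,Hong}. Lavine \cite{Lav} treated repulsive potentials by positive commutators, with bounds that depend on the energy. Single-channel systems were also studied by stationary methods \cite{Sigal}. We are not aware of an earlier proof of Theorem~\ref{thm:smooth}.

\subsection{Proof strategy and sources}

After the condensate and the pair correlations are removed, one term of the generator is not controlled by the number of excitations. It is the cubic term, which describes a collision between an excitation and a condensate particle. We truncate the generator to at most $N^\delta$ excitations, of which at most $m_0$ are fast. Theorem~\ref{thm:smooth} then bounds the time integral of the interaction energy by a small power of $N$. With this bound, the time average of the cubic term equals a quadratic term up to a negative power of $N$. Quadratic terms preserve exponential tails, and these tails make the truncation harmless.

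The table separates the borrowed ideas from the steps taken here.
\begin{center}
\small
\begin{tabular}{@{}p{0.19\linewidth}p{0.38\linewidth}p{0.35\linewidth}@{}}
\hline
Step & Earlier idea & Argument added here\\
\hline
Few-body decay & Convex pair multipliers \cite{Lav,CKSTT}; absence of eigenvalues \cite{FH}; RAGE theorem \cite{CFKS} & Momentum cutoff and induction over clusters (Section~\ref{sec:smooth})\\[3pt]
Representation & Weyl and Bogoliubov transformations \cite{BOS}; fixed-number projection \cite{RS,CLS}; excitation map \cite{LNSS} & Joint weights for all excitations and for fast ones\\[3pt]
Cubic term & Cubic correlations \cite{BBCS,COS}; factorization through pair annihilation, as in \cite{CZW} & A time-averaged identity that needs no energy bound (Lemma~\ref{lem:flux})\\[3pt]
Exponential weights & Gronwall argument with a decreasing exponent \cite{BBR,GRD} & Closure by smoothing (Proposition~\ref{prop:weighted})\\
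\hline
\end{tabular}
\end{center}

\subsection{Plan of the paper}

Section~\ref{sec:smooth} proves Theorem~\ref{thm:smooth} and is independent of the rest. Section~\ref{sec:generator} computes the fluctuation generator. Section~\ref{sec:truncated} propagates exponential weights along the truncated evolution. Section~\ref{sec:exact} removes the truncation and proves Theorems~\ref{thm:tail}--\ref{thm:examples}. Section~\ref{sec:discussion} states what remains open.

\section{Smoothing estimates for finitely many particles}\label{sec:smooth}

Write $H=H^{(m)}$. For a pair $\alpha=(i,j)$, put $x_\alpha=x_{ij}=x_i-x_j$, $p_\alpha=p_{ij}=p_i-p_j$ and $v_\alpha=v(x_\alpha)$. For $\rho\ge1$, let $W_{\alpha,\rho}=\langle x_\alpha/\rho\rangle^{-4}$ and $W_\alpha=W_{\alpha,1}$.

Fix a radial $\chi\in C_c^\infty(\R^3;[0,1])$ that equals one on $|\xi|\le1$ and vanishes on $|\xi|\ge2$. For $0<h\le1$, put $\chi_\alpha=\chi(hp_\alpha)$. For any $\theta\in C_c^\infty$,
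\begin{equation}\label{eq:translate}
 \theta(hp_\alpha)=\int\check\theta(s)e^{ihs\cdot p_\alpha}\dd s
\end{equation}
with a Schwartz function $\check\theta$. The operator $e^{ihs\cdot p_\alpha}$ moves two particles by $\pm hs$, so it is bounded by $C\langle s\rangle^4$ in each norm $\|W_{\beta,\rho}\,\cdot\|$. Hence $\theta(hp_\alpha)$ is uniformly bounded in these norms.

Let $u(t)=e^{-itH}\psi$ with normalized $\psi\in H^2$. Let $J$ be a bounded time interval, and let $\|\cdot\|_J$ be the $L^2$ norm in $t\in J$ of the Hilbert-space norm. Set
\[
 S=1+\max_\alpha\|W_\alpha u\|_J,\qquad
 \cM(\rho,h)=\sum_\alpha\Bigl(\|W_{\alpha,\rho}\,p_\alpha\chi_\alpha u\|_J^2+\rho^{-2}\|W_{\alpha,\rho}\chi_\alpha u\|_J^2\Bigr).
\]
Both are finite. We must bound $S$ independently of $J$ and $\psi$.

\subsection{A Morawetz inequality with a momentum cutoff}

\begin{lemma}\label{lem:morawetz}
For $\rho\ge1$ and $0<h\le1$, with $C$ depending only on $v$,
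\begin{align}
 \|W_\alpha(1-\chi_\alpha)u\|_J+h\|W_\alpha p_\alpha\chi_\alpha u\|_J&\le C(mh)^{1/2}S,\label{eq:high}\\
 \cM(\rho,h)&\le Cm^3\bigl(\rho/h+S^2+\rho(mh)^{1/2}S^2\bigr).\label{eq:morgen}
\end{align}
If $v$ is nonincreasing in $|x|$ and $mh\le1$, then
\begin{equation}\label{eq:mormon}
 \cM(1,h)\le Cm^3\bigl(1/h+(mh)^{1/8}S^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $g(x)=(\rho^2+|x|^2)^{1/2}$ and
\[
 A_\alpha=\chi_\alpha\bigl(\nabla g(x_\alpha)\cdot p_\alpha+p_\alpha\cdot\nabla g(x_\alpha)\bigr)\chi_\alpha .
\]
This operator does not depend on the orientation of $\alpha$. Since $\|A_\alpha\|\le C/h$,
\begin{equation}\label{eq:virial}
 \int_J\langle u,i[H,A_\alpha]u\rangle\dd t\le C/h .
\end{equation}

\textit{Kinetic commutator.} The Hessian satisfies $g''\ge\rho^2g^{-3}$, and $-\Delta^2g=15\rho^4g^{-7}$. Therefore
\begin{equation}\label{eq:kincomm}
 i\Bigl[\sum_jp_j^2,A_\alpha\Bigr]
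 =4\chi_\alpha\bigl(p_\alpha\cdot g''p_\alpha-\Delta^2g\bigr)\chi_\alpha
 \ge\frac1\rho\,\chi_\alpha\bigl(p_\alpha\cdot W_{\alpha,\rho}^2p_\alpha+\rho^{-2}W_{\alpha,\rho}^2\bigr)\chi_\alpha .
\end{equation}

\textit{Potential commutator.} Put $\theta(\xi)=\xi\chi(\xi)^2$. Insert \eqref{eq:translate} for the left factor $\chi_\alpha$ and use $|g''|\le1$. This gives
\[
 A_\alpha=\frac2h\nabla g(x_\alpha)\cdot\theta(hp_\alpha)+\int b(x_\alpha,s)e^{ihs\cdot p_\alpha}\dd s,
\]
where $|b(x,s)|\le C_l\langle s\rangle^{-l}$ for all $l$, uniformly in $h,\rho$. For a second pair $\beta$, the translation $e^{ihs\cdot p_\alpha}$ shifts $x_\beta$ by $\epsilon hs$, with $\epsilon=\epsilon_{\alpha\beta}\in\{0,\pm1,\pm2\}$. Thus
$[v_\beta,e^{ihs\cdot p_\alpha}]=(v(x_\beta)-v(x_\beta+\epsilon hs))e^{ihs\cdot p_\alpha}$.
The coefficient vanishes unless $|x_\beta|\le C\langle s\rangle$. Taylor's formula yields
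\begin{equation}\label{eq:potcomm}
 \langle u,i[v_\beta,A_\alpha]u\rangle
 =-2\epsilon\sum_{k,l}\bigl\langle u,\partial_kv(x_\beta)\,\partial_lg(x_\alpha)\,\partial_k\theta_l(hp_\alpha)u\bigr\rangle
 +O\bigl(h\|W_\beta u\|^2\bigr).
\end{equation}
In particular the left side is $O(\|W_\beta u\|^2)$. It vanishes for disjoint pairs.

\textit{High relative momenta.} Use \eqref{eq:virial}--\eqref{eq:potcomm} for one pair $\alpha$ and $\rho=1$. We obtain
\[
 \|W_\alpha p_\alpha\chi_\alpha u\|_J^2\le C/h+CmS^2\le CmS^2/h .
\]
Next, $\chi(\xi)-\chi(2\xi)=\theta_1(\xi)\cdot\xi\chi(\xi/2)$ with $\theta_1\in C_c^\infty$. The last bound at $h/2$ gives
$\|W_\alpha(\chi(hp_\alpha)-\chi(2hp_\alpha))u\|_J\le C(mh)^{1/2}S$.
Summing over $h/2,h/4,\dots$ proves \eqref{eq:high}. Splitting $u=\chi_\alpha u+(1-\chi_\alpha)u$, we also get
\begin{equation}\label{eq:smallshift}
 \|W_\alpha(e^{ihs\cdot p_\alpha}-1)u\|_J\le C\langle s\rangle^5(mh)^{1/2}S .
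\end{equation}

\textit{Cancellation between the colliding particles.} Fix $\beta=(1,2)$ and $j\ge3$. Add \eqref{eq:potcomm} for $\alpha=(1,j)$ and $\alpha=(2,j)$, where $\epsilon=1$ and $\epsilon=-1$. Since $p_{1j}-p_{2j}=p_{12}$, formulas \eqref{eq:translate} and \eqref{eq:smallshift} allow us to replace $p_{2j}$ by $p_{1j}$. The time-integrated error is $O((mh)^{1/2}S^2)$. What remains is
\begin{equation}\label{eq:threebody}
 -2\sum_{k,l}\int_J\bigl\langle u,\partial_kv(x_{12})\bigl(\partial_lg(x_{1j})-\partial_lg(x_{2j})\bigr)\partial_k\theta_l(hp_{1j})u\bigr\rangle\dd t .
\end{equation}
The term $\alpha=\beta$ is twice this expression with $j=2$. On the support of $v_{12}$,
\[
 |\nabla g(x_{1j})-\nabla g(x_{2j})|\le C(\rho+|x_{1j}|)^{-1}.
\]
Hence \eqref{eq:threebody} is $O(S^2/\rho)$. Summing \eqref{eq:virial} over $\alpha$ proves \eqref{eq:morgen}.

\textit{Nonincreasing potentials.} Take $\rho=1$. If $\partial_k\theta_l$ is replaced by $\delta_{kl}$, then \eqref{eq:threebody} is nonnegative, because $g$ is convex and $-\nabla v(x)$ is a nonnegative multiple of $x$. The difference $\partial_k\theta_l-\delta_{kl}$ vanishes on $|\xi|\le1$. By \eqref{eq:high} at $2h$, the vector $z=(\partial_k\theta_l(hp_{1j})-\delta_{kl})u$ satisfies $\|W_{1j}z\|_J\le C(mh)^{1/2}S$. Also $\|W_{12}z\|_J\le CS$. H\"older's inequality bounds the contribution of $z$ to \eqref{eq:threebody} by
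\[
 CS\,\|W_{12}z\|_J^{3/4}\|W_{1j}z\|_J^{1/4}\le C(mh)^{1/8}S^2 .
\]
This proves \eqref{eq:mormon}.
\end{proof}

\subsection{Induction over clusters}

In this subsection constants may depend on $m$. For $I\subset\{1,\dots,m\}$ with $|I|\ge2$, let $x^I$ be the coordinates of the particles in $I$ relative to their centre of mass. Then
\[
 |x^I|^2=|I|^{-1}\sum_{\alpha\subset I}|x_\alpha|^2,\qquad
 -\Delta^I=|I|^{-1}\sum_{\alpha\subset I}p_\alpha^2 .
\]
Put $H^I=-\Delta^I+\sum_{\alpha\subset I}v_\alpha$, $W_{I,\rho}=\langle x^I/\rho\rangle^{-4}$ and $W_I=W_{I,1}$. We have
$H=H^I+H_I+\sum_{i\in I,j\notin I}v_{ij}$, where $H_I$ acts on the complementary coordinates.

We use two published results. A many-body Schr\"odinger operator with centre of mass removed and pair potentials in $C_c^\infty$ has no positive eigenvalue \cite{FH}. If a self-adjoint operator $A$ has no eigenvalue and $Z$ is compact, then $\tau^{-1}\int_0^\tau e^{isA}Ze^{-isA}\dd s\to0$ in norm as $\tau\to\infty$; this is the RAGE theorem \cite[Chapter 5]{CFKS}.

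\begin{lemma}\label{lem:cluster}
For every $\varepsilon>0$ there is $C_\varepsilon$, independent of $J$ and $\psi$, such that
\[
 \|W_Iu\|_J^2\le\varepsilon S^2+C_\varepsilon\Bigl(1+\sum_{j\notin I}\|W_{I\cup\{j\}}u\|_J^2\Bigr).
\]
\end{lemma}

\begin{proof}
Positivity of $v$ and Hardy's inequality give $-\Delta^I\le H^I\le-C\Delta^I$. Together with \cite{FH}, this shows that $H^I$ has no eigenvalue. On functions of $x^I$, the operator $\one(|x^I|\le r)(-\Delta^I)^{-1/2}$ is compact, since the dimension is at least three. By Hardy's inequality, so is $W_I(-\Delta^I)^{-1/2}$, and hence $W_I(H^I)^{-1/2}$. The RAGE theorem gives $e(\tau)\to0$ such that
\begin{equation}\label{eq:rage}
 \frac1\tau\int_0^\tau\|W_Ie^{-isH^I}z\|^2\dd s\le e(\tau)\|\nabla^Iz\|^2 .
\end{equation}
This extends to functions of all coordinates.

For $\tau\ge1$, take $\rho=\tau^2$ and $h=\rho^{-2}$. By \eqref{eq:morgen},
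\begin{equation}\label{eq:Mbound}
 \cM:=\cM(\rho,h)\le C(\rho^3+S^2).
\end{equation}
The coefficient of $S^2$ does not depend on $\rho$. Let $\chi_I=\prod_{\alpha\subset I}\chi_\alpha$ and $z=W_{I,\rho}\chi_Iu$. For $\alpha\subset I$ we have $W_{I,\rho}\le CW_{\alpha,\rho}$, so
$\|\nabla^Iz\|_J^2+\rho^{-2}\|z\|_J^2\le C\cM$.
The source $r=(i\partial_t-H^I-H_I)z$ equals
\[
 [\Delta^I,W_{I,\rho}]\chi_Iu+W_{I,\rho}\sum_{\alpha\subset I}[\chi_I,v_\alpha]u+W_{I,\rho}\chi_I\sum_{i\in I,j\notin I}v_{ij}u .
\]
Since $W_{I,\rho}v_{ij}\le C\rho^4W_{I\cup\{j\}}$, formula \eqref{eq:translate} gives
\[
 \|r\|_J^2\le C\Bigl(\rho^{-2}\cM+h^2S^2+\rho^8\sum_{j\notin I}\|W_{I\cup\{j\}}u\|_J^2\Bigr).
\]
For $0\le s\le\tau$, Duhamel's formula gives
\[
 \|W_Iz(t)\|\le\|W_Ie^{-isH^I}z(t-s)\|+\int_{t-\tau}^t\|r(t')\|\dd t' .
\]
Square, average over $s$, and integrate over those $t\in J$ with $t-\tau\in J$. The other times contribute at most $\tau$. By \eqref{eq:rage},
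\[
 \|W_Iz\|_J^2\le\tau+Ce(\tau)\cM+2\tau^2\|r\|_J^2 .
\]
Finally, $W_I\le2(W_I+\rho^{-4})W_{I,\rho}$, and \eqref{eq:high} gives $\|W_I(1-\chi_I)u\|_J^2\le ChS^2$. With \eqref{eq:Mbound} we obtain the asserted inequality, with coefficient $C(e(\tau)+\tau^{-2})$ in front of $S^2$. Choose $\tau$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The sum in Lemma~\ref{lem:cluster} is empty when $|I|=m$. Descending induction on $|I|$ shows that $\|W_Iu\|_J^2\le\varepsilon S^2+C_\varepsilon$ for every $I$ and every $\varepsilon>0$. For $|I|=2$ and small $\varepsilon$, this bounds $S$.

For nonincreasing $v$, \eqref{eq:high} gives $S^2\le C+C\cM(1,h)+CmhS^2$, with $C$ independent of $m$. Insert \eqref{eq:mormon} and take $h=cm^{-25}$. This yields $S^2\le Cm^{28}$. In both cases, let $J$ increase to $\R$ and use the density of $H^2$.
\end{proof}

\section{Correlation transformation and fluctuation generator}\label{sec:generator}

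From now on $N$ is large and $0\le t\le T$. Negative times follow by complex conjugation. We often omit the index $t$.

\subsection{Kernel estimates}

Partition $\R^3$ into unit cubes $Q$. On $Q$, define the constant
\[
 \nu=\sup_{0\le t\le T}\ \sup_{\operatorname{dist}(y,Q)\le2}\bigl(|\phi_t|+|\nabla\phi_t|+|\nabla^2\phi_t|+|\partial_t\phi_t|\bigr)(y).
\]
By \eqref{eq:GP}, $|\partial_t\phi|\le|\Delta\phi|+C|\phi|$. Sobolev's inequality in $t$ and on each enlarged cube gives
\[
 \|\nu\|_\infty\le\|\nu\|_2\le C\|\phi\|_{H^1([0,T];H^4)}\le C.
\]
Put $\mu(x)=|x|^{-1}\langle x\rangle^{-3}$. We write $j\in\mathscr K$ if $|j(x,y)|\le C\nu(x)\nu(y)\mu(x-y)$, uniformly in $N,t$. We write $j\in\mathscr K'$ if this holds with $\mu+NV$ in place of $\mu$. Kernels in $\mathscr K$ are uniformly Hilbert--Schmidt, and kernels in $\mathscr K'$ are uniformly bounded operators. Both statements remain true after division by $\nu(x)$ or by $\nu(y)$.

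We have $\mu*\mu\le C\langle x\rangle^{-4}$ and $NV*\mu\le C\mu$. Thus the operator product of a kernel in $\mathscr K$ and one in $\mathscr K'$ lies in $\mathscr K$. A product of two kernels in $\mathscr K$ is also bounded by $C\nu(x)\nu(y)$.

Define
\[
 \omega=Nw_N\chi,\qquad k(x,y)=-\omega(x-y)\phi(x)\phi(y),
\]
and let $\gamma=\sum_{l\ge0}(k\bar k)^l/(2l)!$ and $\sigma=\sum_{l\ge0}(k\bar k)^lk/(2l+1)!$. The function $\omega$ is supported in $|x|\le2$, and the scattering equation gives
\begin{equation}\label{eq:omega}
 |\omega(x)|\le C|x|^{-1},\qquad|\nabla\omega(x)|\le C|x|^{-2},\qquad|2\Delta\omega+NVf_N|\le C .
\end{equation}

\begin{lemma}\label{lem:kernels}
The kernels $k$, $\gamma-1$, $\sigma$ and their time derivatives lie in $\mathscr K$. Moreover, $|(\gamma\sigma-k)(x,y)|\le C\nu(x)\nu(y)$ and
\begin{equation}\label{eq:lapk}
 (-\Delta_x-\Delta_y)k+(NVf_N)(x-y)\phi(x)\phi(y)\in\mathscr K .
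\end{equation}
For $L\ge1$, $\Pi_L=\one(|p|\le L)$ and $j\in\{k,\gamma-1,\sigma\}$,
\begin{equation}\label{eq:HStail}
 \|j-\Pi_Lj\Pi_L\|_{\rm HS}\le CL^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{eq:omega}, the product rules and the factorials in the series. For \eqref{eq:lapk}, the term $2\Delta\omega\,\phi(x)\phi(y)$ is handled by \eqref{eq:omega}. The term with one derivative on $\omega$ is
\[
 2\nabla\omega(x-y)\cdot\bigl(\nabla\phi(x)\phi(y)-\phi(x)\nabla\phi(y)\bigr).
\]
On the support of $\omega$ the bracket is at most $C|x-y|\nu(x)\nu(y)$. The remaining term contains $\omega$ itself.

For \eqref{eq:HStail}, write $k=-\phi\,\hat\omega(p)\,\phi$ as an operator. Since $\omega$ and $\Delta\omega$ are bounded in $L^1$, we have $|\hat\omega(p)|\le C\langle p\rangle^{-2}$. Hence $\langle p\rangle^{1/4}\hat\omega(p)\phi$ is uniformly Hilbert--Schmidt. Multiplication by $\phi$ is bounded on $H^{1/4}$, so $\|\langle p\rangle^{1/4}k\|_{\rm HS}\le C$. The kernel $k$ is symmetric, and every term of the two series begins and ends with $k$ or $\bar k$.
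\end{proof}

\subsection{The generator}

Define $D$, from $\cF$ to $L^2(\R^6;\cF)$, by
\[
 (D\psi)(x,y)=\sqrt{V(x-y)/2}\;a_xa_y\psi .
\]
Then $\cH=\cK+D^*D$ restricts to $H_N$ on the $N$-particle sector. Following \cite{BOS}, put
\[
 \cW_t=e^{\sqrt N(a^*(\phi_t)-a(\phi_t))},\qquad B_t=\frac12\int\bigl(k_t(x,y)a_x^*a_y^*-\hc\bigr)\dd x\dd y .
\]
We have $\cW^*a_x\cW=a_x+\sqrt N\phi(x)$ and
\[
 b_x:=e^{-B}a_xe^B=\int\bigl(\gamma(x,z)a_z+\sigma(x,z)a_z^*\bigr)\dd z .
\]
Set
\[
 (F\psi)(x,y)=\sqrt{NV(x-y)/2}\,\bigl(\phi(y)b_x+\phi(x)b_y\bigr)\psi .
\]
Since $\int NV=\int v$, one has $\|F\psi\|\le C\|(\cN+1)^{1/2}\psi\|$.

Call a symmetric operator \emph{regular} if it has the form
\[
 \int j_0(x)a_x^*a_x\dd x+\int j_1(x,y)a_x^*a_y\dd x\dd y+\int\bigl(j_2(x,y)a_x^*a_y^*+\hc\bigr)\dd x\dd y
\]
with $|j_0|\le C\nu$, $j_1\in\mathscr K'$ and $j_2\in\mathscr K$.

\begin{proposition}\label{prop:generator}
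Up to a real scalar, the generator of $e^{-B_t}\cW_t^*e^{-it\cH}$ is
\begin{equation}\label{eq:G}
 \cG(t)=\cK+D^*D+D^*(F+E)+(F+E)^*D+\cQ+\cR .
\end{equation}
Here $\cQ$ is regular. The operators $E$ and $\cR$ are polynomials in the fields, of degree at most two and four. The second is symmetric, and
\[
 \|E\psi\|+\|\cR\psi\|\le CN^{-1/2}\|(\cN+1)^2\psi\| .
\]
\end{proposition}

\begin{proof}
We calculate on finite-particle vectors in $D(\cK)$, modulo scalars. By the product rules, the substitution $a\mapsto b$ preserves regular operators. It changes a pair operator with kernel in $\mathscr K'$ by a regular operator. The same is true with $\theta k$ in place of $k$, for $0\le\theta\le1$.

Normal ordering gives $b_xb_y={:}b_xb_y{:}+(\gamma\sigma)(x,y)$. On the support of $V(x-y)$, we have $N\phi(x)\phi(y)+k(x,y)=Nf_N(x-y)\phi(x)\phi(y)$. Conjugation by $\cW e^B$ therefore turns $D$ into $D+s+F+E$, where
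\[
 s=\sqrt{V/2}\,Nf_N\,\phi(x)\phi(y),\qquad
 E=\sqrt{V/2}\,\bigl({:}b_xb_y{:}-a_xa_y+(\gamma\sigma-k)(x,y)\bigr).
\]
Each nonscalar term of $E$ is normally ordered and contains a field smeared with a row of $\gamma-1$ or $\sigma$. These rows have $L^2$ norm at most $C\nu$. Since $\|V\|_1=C/N$, we get $\|E\psi\|\le CN^{-1/2}\|(\cN+1)\psi\|$.

Expand $(D+s+F+E)^*(D+s+F+E)$. The terms $F^*F$ and $E^*s+s^*E$ are regular. We put $F^*E+E^*F+E^*E$ into $\cR$. Apart from the terms displayed in \eqref{eq:G}, there remain
\begin{align*}
 F^*s+\hc&=\sqrt N\int(NVf_N*|\phi|^2)(x)\phi(x)b_x^*\dd x+\hc,\\
 D^*s+\hc&=\frac12\int(NVf_N)(x-y)\phi(x)\phi(y)a_x^*a_y^*\dd x\dd y+\hc
\end{align*}
By \eqref{eq:GP},
\[
 \cW^*\cK\cW-i\cW^*\partial_t\cW=\cK-\sqrt N\bigl(a^*(8\pi\mathfrak a|\phi|^2\phi)+\hc\bigr).
\]
We have $\|NVf_N*|\phi|^2-8\pi\mathfrak a|\phi|^2\|_\infty\le C/N$. After conjugation by $e^B$, the two linear terms thus add up to a contribution to $\cR$.

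Next, $e^{-B}\cK e^B=\cK+\int_0^1e^{-\theta B}[\cK,B]e^{\theta B}\dd\theta$, and
\[
 [\cK,B]=\frac12\int\bigl((-\Delta_x-\Delta_y)k\bigr)(x,y)a_x^*a_y^*\dd x\dd y+\hc
\]
By \eqref{eq:lapk}, the $\theta$ integral cancels $D^*s+\hc$ up to a regular operator. Finally, $-ie^{-B}\partial_te^B=-i\int_0^1e^{-\theta B}(\partial_tB)e^{\theta B}\dd\theta$ is regular.
\end{proof}

\subsection{Exponential weights}

Let $M=N^\delta$, where $\delta\le1/100$ will be fixed in Section~\ref{sec:truncated}. For $0<\kappa\le1\le\lambda\le M$, put
\[
 \Lambda(\kappa,\lambda)=e^{\kappa(\cN+1)}\lambda^{\Nf}.
\]
An operator is \emph{homogeneous} if it shifts $\cN$ and $\Nf$ by fixed amounts $d$ and $d'$. Conjugation by $\Lambda$ multiplies it by $e^{\kappa d}\lambda^{d'}$.

Suppose that $\mathcal A$ is symmetric, commutes with $\Nf$, shifts $\cN$ by at most two, and obeys $\|\mathcal A\psi\|\le C\|(\cN+1)\psi\|$. Splitting it into homogeneous parts gives
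\begin{equation}\label{eq:quadflux}
 |\Imm\langle\Lambda^2\psi,\mathcal A\psi\rangle|\le C\kappa\|(\cN+1)^{1/2}\Lambda\psi\|^2 .
\end{equation}

\begin{lemma}\label{lem:Bweights}
For $1/M\le\kappa\le1$, one has $\|\Lambda(c\kappa,\lambda)e^{\pm B_t}\psi\|\le\|\Lambda(\kappa,\lambda)\psi\|$.
\end{lemma}

\begin{proof}
The part of $iB$ with two slow fields obeys \eqref{eq:quadflux}. By \eqref{eq:HStail}, the rest obeys it with $\kappa$ replaced by $\lambda^2N^{-3/16}\le M^{-2}$. Hence, for a suitable $C$ and large $N$, the function $\|\Lambda(e^{-C\theta}\kappa,\lambda)e^{\pm\theta B}\psi\|^2$ is nonincreasing on $0\le\theta\le1$. To justify the differentiation, first compress $B$ to $\cF^{\le n}$. The compressed exponentials converge strongly as $n\to\infty$, and Fatou's lemma applies.
\end{proof}

\section{Weighted estimates for the truncated evolution}\label{sec:truncated}

Fix an integer $2\le m_0\le M$ such that
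\begin{equation}\label{eq:standing}
 \max_{2\le m\le m_0}\mathfrak S_m\le M^{29}.
\end{equation}
By Theorem~\ref{thm:smooth}, every fixed $m_0$ is allowed for large $N$. For nonincreasing $v$, so is $m_0=\lfloor M\rfloor$. Put $P=\one(\cN\le M,\ \Nf\le m_0)$ and consider
\begin{equation}\label{eq:trunc}
 i\partial_t\zeta=P\cG(t)\zeta,\qquad\zeta(0)\in P\cF .
\end{equation}
At fixed $N$, the operator $P(\cG-\cK)P$ is bounded and continuous in time. So \eqref{eq:trunc} defines a unitary evolution. All evolution equations below are understood in integral form.

\begin{proposition}\label{prop:weighted}
There is an absolute $\delta>0$, and a constant $C_0$ depending only on $v,\|\phi_0\|_{H^6},T$, such that the following holds for large $N$ under \eqref{eq:standing}. For all $0<\kappa\le1\le\lambda\le M$ and $0\le t\le T$,
\[
 \|\Lambda(e^{-C_0t}\kappa,\lambda)\zeta(t)\|\le2\|\Lambda(\kappa,\lambda)\zeta(0)\| .
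\]
\end{proposition}

The proof occupies this section. We write $X\lesssim Y$ for $X\le CM^AY$. The exponent $A$ is an absolute number, independent of $\delta$ and $m_0$, while $C$ may depend on $\delta$. Thus $\log N\lesssim1$. Only finitely many exponents occur, and $\delta$ is chosen so that $A\delta<1/256$ for all of them.

\subsection{Smooth operators}

Call an operator $Z$ \emph{$H$-smooth with constant} $\varepsilon\ge1/N$ if $\|Z\|\le N^2$ and $\|Ze^{-itH}\psi\|_{[0,T]}\le\varepsilon\|\psi\|$ for all $\psi$. The next lemma is a logarithmic version of the argument of Christ and Kiselev \cite{CK}.

\begin{lemma}\label{lem:duhamel}
Let $Z$ and $Z_j$ be $H$-smooth with constants $\varepsilon$ and $\varepsilon_j$. Suppose that $i\partial_tz=Hz+\sum_jZ_j^*G_j+r$ on an interval $J\subset[0,T]$ with left endpoint $s$. Put $\Xi=\sum_j\varepsilon_j\|G_j\|_J+|J|^{1/2}\|r\|_J$. Then
\[
 \sup_{t\in J}\|z(t)-e^{-i(t-s)H}z(s)\|\le\Xi,\qquad\|Zz\|_J\lesssim\varepsilon\bigl(\|z(s)\|+\Xi\bigr).
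\]
\end{lemma}

\begin{proof}
By duality, $\|\int_{J'}e^{it'H}Z_j^*G(t')\dd t'\|\le\varepsilon_j\|G\|_{J'}$ for every interval $J'\subset J$. This gives the first bound. For the second, the term with $r$ is handled by Minkowski's inequality. It remains to estimate the kernel $Ze^{-i(t-t')H}Z_j^*$ on the region $t'<t$.

Bisect $J$ repeatedly until the intervals have length at most $N^{-6}$. At each of the $O(\log N)$ levels, consider the blocks where $t'$ lies in the left half and $t$ in the right half of one interval. They form an orthogonal sum, of norm at most $\varepsilon\varepsilon_j$. The diagonal blocks left at the end have norm at most $N^{-6}N^4\le\varepsilon\varepsilon_j$.
\end{proof}

Write $D=D_0+D_1+D_2$, where $D_j$ annihilates exactly $j$ fast particles. Let $\cH_{\rm f}=\cK+D_2^*D_2$. For $1\le L\le N$, put
\[
 (Z_L\psi)(x)=\nu(x)\int(1-\Pi_L)(x,z)a_z\psi\dd z .
\]

\begin{lemma}\label{lem:smoothops}
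On $\cF^{\le M}$, the following operators are $\cK$-smooth: $D_2$ with constant $\lesssim1$; $D_0$ and $D_1$ with constant $\lesssim N^{-1/8}$; and $Z_L$ with constant $\lesssim L^{-1/2}$. On $P\cF$, the three operators $D_j$ are $\cH_{\rm f}$-smooth with constants of the same sizes.
\end{lemma}

\begin{proof}
The time integral of the interaction energy is invariant under $(t,x)\mapsto(N^2t,Nx)$. Theorem~\ref{thm:smooth} for the zero potential therefore shows that $D$ is $\cK$-smooth with constant $\lesssim1$.

For $D_0$ and $D_1$, consider a free pair with one slow particle, and fix its total momentum. The relative wave function $\psi$ then has Fourier support in a ball $\mathcal B$ of radius $K=N^{3/4}$. Plancherel's theorem in $t$ and Cauchy--Schwarz on spheres give, for every relative position $x$,
\[
 \int_\R|(e^{2it\Delta}\psi)(x)|^2\dd t\le C\sup_{q>0}\frac{\operatorname{area}(\mathcal B\cap\{|\xi|=q\})}{q}\,\|\psi\|^2\le CK\|\psi\|^2 .
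\]
Integrate against $V$ and use $K\|V\|_1=CN^{-1/4}$. The other particles evolve unitarily, and there are at most $M^2$ pairs.

For $Z_L$ we use the local smoothing estimate \cite{KPV}
\[
 \sup_{x^1}\int|e^{it\Delta}\psi|^2\dd x^2\dd x^3\dd t\le C\bigl\||p^1|^{-1/2}\psi\bigr\|^2 ,
\]
where superscripts denote Cartesian components. Since $\nu$ is constant on unit cubes, $\int\sup_{x^2,x^3}\nu^2\dd x^1\le\|\nu\|_2^2$. Now split $\{|p|>L\}$ into three sets, on each of which one component exceeds $L/2$ in modulus.

We turn to $\cH_{\rm f}$. On sectors with at most $m_0$ particles, $D$ is $\cH$-smooth with constant $\lesssim1$, by \eqref{eq:standing}. Apply Lemma~\ref{lem:duhamel} to $i\partial_tz=\cK z+D^*Dz$. It shows that $D_0+D_1$ is $\cH$-smooth there with constant $\lesssim N^{-1/8}$.

Under $\cH_{\rm f}$, the slow particles form a free tensor factor on which $D_2$ does not act. So it suffices to treat a solution $z$ with no slow particle and at most $m_0$ fast ones. Then $Dz=D_2z$ and
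\[
 i\partial_tz=\cH z-(D_0+D_1)^*Dz .
\]
Lemma~\ref{lem:duhamel} gives $\|Dz\|_{[0,T]}\lesssim\|z(0)\|+N^{-1/8}\|Dz\|_{[0,T]}$, and the last term can be absorbed. Thus $D_2$ is $\cH_{\rm f}$-smooth. One more application of Lemma~\ref{lem:duhamel}, with $H=\cK$, treats $D_0$ and $D_1$.
\end{proof}

\subsection{The time-integrated interaction energy}

Put $\kappa_t=e^{-C_0t}\kappa$, $\Lambda=\Lambda(\kappa_t,\lambda)$, $u=\Lambda\zeta$ and $X=\sup_{[0,T]}\|u\|$. Let
\[
 \Lambda_j=e^{2\kappa_t}\lambda^j\Lambda,\qquad P_j=\one(\cN\le M-2,\ \Nf\le m_0-j).
\]
Then $D_j\Lambda=\Lambda_jD_j$ and $D_jP=P_jD_j$. Hence $i\partial_tu=\cK u+\sum_{j=0}^2D_j^*G_j+r$, where
\[
 G_j=\Lambda_jP_j(D+F+E)\zeta,\qquad r=i\dot\kappa_t(\cN+1)u+\Lambda P\bigl((F+E)^*D+\cQ+\cR\bigr)\zeta .
\]
Each operator here has a bounded number of homogeneous parts, with shifts at most four. Moving a weight through one of them costs a factor $\lesssim1$. Define
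\[
 F^\pm=\Lambda_2^{\pm1}P_2F\Lambda^{\mp1}.
\]

\begin{lemma}\label{lem:apriori}
In the norm $\|\cdot\|_{[0,T]}$,
\begin{gather*}
 \|D_2u\|+\sum_j\|G_j\|+\|r\|\lesssim X,\qquad\|Z_Lu\|\lesssim L^{-1/2}X,\\
 \|D_0u\|+\|D_1u\|+\|G_2-D_2u-F^+u\|\lesssim N^{-1/8}X .
\end{gather*}
\end{lemma}

\begin{proof}
For an interval $J$, let $Y=\sum_j\|D_ju\|_J$. Then $\|G_j\|_J+\|r\|_J\lesssim X+Y$. Lemma~\ref{lem:duhamel} with $H=\cK$ gives
\[
 \|D_0u\|_J+\|D_1u\|_J\lesssim N^{-1/8}(X+Y),\qquad\|Z_Lu\|_J\lesssim L^{-1/2}(X+Y).
\]
The first bound also holds for $G_2-D_2u-F^+u=\Lambda_2P_2(D_0+D_1+E)\zeta$. Now apply Lemma~\ref{lem:duhamel} with $H=\cH_{\rm f}$, so that the source $G_2$ is replaced by $G_2-D_2u$. We obtain
\[
 Y\lesssim X+\bigl(N^{-1/8}+|J|^{1/2}\bigr)Y .
\]
If $|J|$ is a small constant times a suitable negative power of $M$, then $Y\lesssim X$. The number of such intervals needed to cover $[0,T]$ is $\lesssim1$.
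\end{proof}

\subsection{The cubic term}

For functions of time, write $g_1\approx g_2$ if
\[
 \Bigl|\int_0^{t_1}(g_1-g_2)\dd t\Bigr|\lesssim N^{-1/256}X^2\qquad\text{for all }t_1\le T.
\]
Fix $L=N^{1/64}$ and write $R=(x+y)/2$. Define
\begin{gather*}
 (\Phi\psi)(R)=\phi(R)\int\bigl((\Pi_L\gamma\Pi_L)(R,z)a_z+(\Pi_L\sigma\Pi_L)(R,z)a_z^*\bigr)\psi\dd z,\\
 (\widetilde F\psi)(x,y)=\sqrt{2NV(x-y)}\,(\Phi\psi)(R).
\end{gather*}
Define $\Phi^\pm$ and $\widetilde F^\pm$ from these operators as $F^\pm$ was defined from $F$. They commute with $\Nf$, and $\|\widetilde F\psi\|\le C\|(\cN+1)^{1/2}\psi\|$. Moreover,
\begin{equation}\label{eq:Fapprox}
 \|F^\pm u-\widetilde F^\pm u\|_{[0,T]}\lesssim L^{-1/4}X=N^{-1/256}X .
\end{equation}
To see this, note that $|x-y|\le C/N$ on the support of $V$. Replacing $\phi(y)b_x$ by $\phi(x)b_x$ costs $\lesssim X/N$. Inserting $\Pi_L$ in $\gamma-1$ and $\sigma$ costs $\lesssim L^{-1/4}X$, by \eqref{eq:HStail}. Inserting it in the identity part of $\gamma$ leaves a slow and a fast homogeneous error. These are controlled by $Z_Lu$ and $Z_{N^{3/4}}u$. Finally, moving the argument from $x$ to $R$ costs $\lesssim LX/N$.

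The next lemma says that, on time average, a pair of excitations responds to the source $F^+u$ through the zero-energy scattering solution. Here $w_N$ and $f_N$ act by multiplication in the variable $x-y$.

\begin{lemma}\label{lem:flux}
For both signs, $\langle\widetilde F^\pm u,\ D_2u+w_NF^+u\rangle\approx0$.
\end{lemma}

\begin{proof}
\textit{Freezing the test function.} The weights multiply the annihilation and creation parts of $\Phi$ by $(\lambda^2e^{\kappa_t})^{\pm1}$ and $(\lambda^2e^{3\kappa_t})^{\pm1}$. As operators from $\cF^{\le M}$ to $L^2(\R^3;\cF)$, we therefore have
\[
 \|\Phi^\pm\|+\|\partial_t\Phi^\pm\|\lesssim1,\qquad\|\Delta_R\Phi^\pm\|+\|[\cK,\Phi^\pm]\|\lesssim L^2 .
\]
Divide $[0,t_1]$ into $O(1/\tau)$ intervals $J$ of length at most $\tau=N^{-1/16}$. On an interval with left endpoint $s$, put
\[
 \psi(t)=e^{-i(t-s)\cK}\Phi^\pm(s)u(s),\qquad\Sigma(t,x,y)=\sqrt{2NV(x-y)}\,\psi(t,R).
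\]
The first bound of Lemma~\ref{lem:duhamel} gives, for $t\in J$,
\[
 \|\Phi^\pm(t)u(t)-\psi(t)\|\lesssim\tau L^2X+\sum_j\|G_j\|_J+\|r\|_J .
\]
Square, integrate and sum over $J$. By Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:freeze}
 \|\widetilde F^\pm u-\Sigma\|_{[0,t_1]}\lesssim(\tau L^2+\tau^{1/2})X\lesssim N^{-1/32}X .
\end{equation}

\textit{A correlated test vector.} On $J$, define
\[
 \eta(t)=N^{-1/2}\int\omega(x-y)\,a_x^*a_y^*\,\psi(t,R)\dd x\dd y\in\cF^{\le M}.
\]
Since $\|\omega\|_2\le C$, we have $\|\eta(t)\|\lesssim N^{-1/2}X$. Use $\Delta_x+\Delta_y=2\Delta_{x-y}+\frac12\Delta_R$ and \eqref{eq:omega}. This gives
\begin{equation}\label{eq:eta}
 i\partial_t\eta=\cK\eta-D^*(f_N\Sigma)+r',\qquad\|r'(t)\|\lesssim N^{-1/2}L^2X .
\end{equation}
By Lemma~\ref{lem:duhamel}, $\|D_0\eta\|_J+\|D_1\eta\|_J\lesssim N^{-1/8}X$.

We compute $D\eta$ by normal ordering. The terms with two contractions give exactly $w_N\Sigma$. In the term with no contraction, $D$ acts on the free solution $\psi(\cdot,R)$. By Lemma~\ref{lem:smoothops}, its norm on $J$ is $\lesssim N^{-1/2}X$. Up to the exchange of $x$ and $y$, each term with one contraction is a constant multiple of
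\[
 N^{-1/2}\sqrt{V(x-y)}\int\omega(x-z)\,a_z^*a_y\,\psi\bigl(t,\tfrac{x+z}2\bigr)\dd z .
\]
Its squared norm is at most
\[
 CMN^{-1}\|V\|_1\|\omega\|_2^2\int\sup_R\|a_y\psi(t,R)\|^2\dd y\lesssim N^{-2}L^4X^2 ,
\]
by the embedding $H^2(\R^3)\subset L^\infty$. Altogether,
\begin{equation}\label{eq:Deta}
 \|D_2\eta-w_N\Sigma\|_J\lesssim N^{-1/8}X .
\end{equation}

\textit{Pairing the two equations.} By \eqref{eq:eta} and the equation for $u$,
\[
 i\frac{\mathrm d}{\mathrm dt}\langle\eta,u\rangle=\langle f_N\Sigma,Du\rangle+\sum_j\langle D_j\eta,G_j\rangle+\langle\eta,r\rangle-\langle r',u\rangle .
\]
Integrate over $J$ and insert \eqref{eq:Deta} and Lemma~\ref{lem:apriori}. Since $f_N+w_N=1$, the result is
\[
 \Bigl|\int_J\langle\Sigma,D_2u+w_NF^+u\rangle\dd t\Bigr|\lesssim N^{-1/8}X^2 .
\]
The sum over all intervals is $\lesssim N^{-1/16}X^2$. Now use \eqref{eq:freeze}.
\end{proof}

\subsection{Propagation of the weights}

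\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
We have
\[
 \frac{\mathrm d}{\mathrm dt}\|u\|^2=-2C_0\kappa_t\|(\cN+1)^{1/2}u\|^2+2\Imm\langle\Lambda^2\zeta,\cG\zeta\rangle .
\]
We go through the terms of \eqref{eq:G}. The operator $\cH_{\rm f}$ commutes with $\Lambda$ and does not contribute. By Lemma~\ref{lem:apriori}, every term that contains $D_0$, $D_1$, $E$ or $\cR$ contributes $\approx0$.

Split each field in $\cQ$ into its slow and fast parts. In a monomial with a fast field, let that field act as an annihilation operator on the adjacent vector, together with a factor $\nu$ from the kernel. The contribution is $\lesssim\|Z_{N^{3/4}}u\|\|u\|$, hence $\approx0$. The monomials with only slow fields obey \eqref{eq:quadflux}.

There remains $D_2^*F+F^*D_2$. Its contribution to the imaginary part is
\[
 \Imm\langle D_2u,F^+u-F^-u\rangle\approx-\Imm\langle w_N\widetilde F^+u,\widetilde F^+u-\widetilde F^-u\rangle,
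\]
by \eqref{eq:Fapprox} and Lemma~\ref{lem:flux}. The number $\langle w_N\widetilde F^+u,\widetilde F^+u\rangle$ is real. In the other pairing the factors $\Lambda_2^{\pm1}$ cancel. The right side therefore equals
\[
 -\Imm\langle\Lambda^2\zeta,\ \widetilde F^*w_NP_2\widetilde F\zeta\rangle .
\]
The operator $\widetilde F^*w_NP_2\widetilde F$ satisfies the hypotheses of \eqref{eq:quadflux}, with no power of $M$.

Choose $C_0$ larger than the sum of the two constants from \eqref{eq:quadflux}. Integration gives
\[
 X^2\le\|u(0)\|^2+CM^AN^{-1/256}X^2 .
\]
Since $A\delta<1/256$, we obtain $X\le2\|u(0)\|$ for large $N$.
\end{proof}

\section{Moments under the exact evolution}\label{sec:exact}

\subsection{Fixed particle number}

Let $\one_l=\one(\cN=l)$. Embedding an $N$-particle state in the coherent representation costs a factor $N^{1/4}$. Projecting back recovers this factor.

\begin{lemma}\label{lem:project}
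For $z\in D(\cN^{1/2})$, one has $\|\one_N\cW_tz\|\le CN^{-1/4}\|(\cN+1)^{1/2}z\|$.
\end{lemma}

\begin{proof}
Put $\beta_l=\|\one_l\cW z\|$ and $r_l=\|\one_l\cW a(\phi)z\|$. The identity $a(\phi)\cW=\cW(a(\phi)+\sqrt N)$ gives $\sqrt N\beta_l\le\sqrt{l+1}\,\beta_{l+1}+r_l$. For $N\le l\le N+\sqrt N$, iteration yields
\[
 \beta_N\le C\Bigl(\beta_l+N^{-1/2}\sum_{N\le i<l}r_i\Bigr)\le C\beta_l+CN^{-1/4}\|\cN^{1/2}z\| .
\]
Some $l$ in this range has $\beta_l\le N^{-1/4}\|z\|$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $\Psi\in L^2_s(\R^{3N})$ be normalized, $n_0\le M$ and $m\ge0$. Put $\Psi'=\one(\Np(0)\le n_0)\one(\Nf\le m)\Psi$. There is $\xi\in\cF^{\le n_0}$ with
\[
 \Psi'=N^{1/4}\one_N\cW_0\xi,\qquad\|\xi\|\le C,\qquad\|M^{\Nf}\xi\|\le CM^m .
\]
\end{lemma}

\begin{proof}
For normalized $\phi$, each $N$-particle vector has a unique expansion
\[
 \sum_{j=0}^N\frac{a^*(\phi)^{N-j}}{\sqrt{(N-j)!}}\,z_j,
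\]
where $z_j$ has $j$ particles, all orthogonal to $\phi$. The map $\mathcal U_\phi$ that sends it to $(z_j)_j$ is an isometry \cite{LNSS}. Let $z=\mathcal U_{\phi_0}\one(\Nf\le m)\Psi$ and $d_j^2=e^{-N}N^{N-j}/(N-j)!$. Stirling's formula gives $d_j\ge cN^{-1/4}$ for $j\le\sqrt N$. The vector $\xi=N^{-1/4}\sum_{j\le n_0}z_j/d_j$ has the first two properties.

For the third, let $\phi'$ be the normalization of $(1-\Theta)\phi_0$. Since $\|\Theta\phi_0\|\le CN^{-9/2}$, there is a one-particle unitary $\mathsf R$ with $\mathsf R\phi'=\phi_0$ and $\|\mathsf R-1\|\le CN^{-9/2}$. Then $\mathcal U_{\phi_0}=\Gamma(\mathsf R)\,\mathcal U_{\phi'}\Gamma(\mathsf R^*)$, and $\mathcal U_{\phi'}$ preserves $\Nf$. On $\cF^{\le N}$,
\[
 \|M^{\Nf}\Gamma(\mathsf R^{\pm1})M^{-\Nf}\|\le(1+M\|\mathsf R-1\|)^N\le C .
\]
Hence $\|M^{\Nf}z\|\le CM^m$.
\end{proof}

\subsection{Removal of the truncation}\label{sec:comparison}

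\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $m_0=m+4+\lceil(k+4)/\delta\rceil$. We may assume that $N$ is large in terms of $m$ and $k$, by enlarging $C_{m,k}$. Let $n_0\le M$, take $\Psi'$ and $\xi$ from Lemma~\ref{lem:embed}, and solve \eqref{eq:trunc} with $\zeta(0)=Pe^{-B_0}\xi$.

Apply Lemma~\ref{lem:Bweights} and Proposition~\ref{prop:weighted}, starting once from $(\kappa,\lambda)=(1,1)$ and once from $(\kappa,\lambda)=(1/M,M)$. With $0<c_1\le1$ and $C$ independent of $m,k$, this gives
\begin{align}
 \|e^{c_1\cN}e^{-B_0}\xi\|+\|e^{c_1\cN}\zeta(t)\|+\|e^{c_1\cN}e^{B_t}\zeta(t)\|&\le Ce^{n_0},\label{eq:w1}\\
 \|M^{\Nf}e^{-B_0}\xi\|+\|M^{\Nf}\zeta(t)\|&\le CM^m.\label{eq:w2}
\end{align}

On $\cF^{\le M}$, the operator $\cG-\cK$ has norm at most $CN^3$. It shifts $\cN$ and $\Nf$ by at most four. Thus $(1-P)(\cG-\cK)\zeta$ involves only the part of $\zeta$ with $\cN>M-4$ or $\Nf>m_0-4$.

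At fixed $N$, we have $k_t\in H^2$, $\phi_t\in H^2$ and $V\in L^\infty$. So $\cW_te^{B_t}$ maps finite-particle vectors in $D(\cK)$ into $D(\cH)$. Duhamel's formula holds for such vectors and extends by density, since $\cG-\cK$ is bounded on $\cF^{\le M}$. For a real phase $\vartheta(t)$ it gives
\begin{equation}\label{eq:compare}
\begin{split}
 \|e^{-it\cH}\cW_0\xi-e^{i\vartheta(t)}\cW_te^{B_t}\zeta(t)\|
 &\le\|(1-P)e^{-B_0}\xi\|+\int_0^t\|(1-P)(\cG-\cK)\zeta\|\dd t'\\
 &\le CN^3\bigl(e^{n_0-c_1M}+M^{m+4-m_0}\bigr).
\end{split}
\end{equation}

Choose $n_0=c_1n/4$. Since $n\le M$, the right side of \eqref{eq:compare}, multiplied by $N^{1/4}$, is at most $Ce^{-c_1n/2}+CN^{-k}$. The operator $\Np(t)$ commutes with $\cW_t$ and $\cN$, and $\Np(t)\le\cN$. By Lemma~\ref{lem:project} and \eqref{eq:w1},
\[
 N^{1/4}\|\one(\Np(t)\ge n)\one_N\cW_te^{B_t}\zeta(t)\|
 \le C\|(\cN+1)^{1/2}\one(\cN\ge n)e^{B_t}\zeta(t)\|\le Ce^{-c_1n/4}.
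\]
Since $\one_N$ commutes with $\cH$, we conclude that
\[
 \|\one(\Np(t)\ge n)e^{-itH_N}\Psi'\|\le Ce^{-c_1n/4}+CN^{-k}.
\]
Finally, $\|\Psi-\Psi'\|\le\|\one(\Np(0)>n_0)\Psi\|+\|\one(\Nf>m)\Psi\|$. This proves \eqref{eq:tail}.

For nonincreasing $v$, take $m=N$ and $m_0=\lfloor M\rfloor$. Both cutoffs on $\Nf$ are then void. Estimate \eqref{eq:w2} is not needed, and the last term of \eqref{eq:compare} is absent. The finitely many small $N$ are absorbed in $Ce^{-cn}$.
\end{proof}

\subsection{Physical observables}\label{sec:observables}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Given $k$, choose $m$ by (H2) so that the second line of \eqref{eq:tail} is $O(N^{-k-1})$. For nonincreasing $v$ that line is absent. Since $\Np\le N$,
\[
 \langle\Psi_N(t),\Np(t)^k\Psi_N(t)\rangle\le\sum_{1\le n\le N^\delta}kn^{k-1}\PP_{\Psi_N(t)}(\Np(t)\ge n)+N^k\,\PP_{\Psi_N(t)}(\Np(t)\ge N^\delta).
\]
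By (H1), the first line of \eqref{eq:tail} decays faster than any power of $n$. Both terms are therefore bounded.

For the collective observable we argue as in \cite{CZW}. Let $q=1-|\phi_t\rangle\langle\phi_t|$ and $O'=O-\langle\phi_t,O\phi_t\rangle$. Then
\[
 \sqrt N\,\mathcal X_O=a^*(qO\phi_t)a(\phi_t)+a^*(\phi_t)a(qO\phi_t)+\dG(qO'q).
\]
So $\mathcal X_O$ shifts $\Np$ by at most one, and its norm on $\{\Np=n\}$ is at most $C\|O\|\sqrt{n+1}$. Hence $\|\mathcal X_O^k\Psi\|\le C_k\|O\|^k\|(\Np+1)^{k/2}\Psi\|$.

Under the exponential hypothesis, the first line of \eqref{eq:tail} is at most $Ce^{-cn}$. For $n>N^\delta$, use the bound at $N^\delta$. This gives both tail estimates. The last assertion follows from $\min(n,N^\delta)\ge n^\delta$ for $1\le n\le N$.
\end{proof}

\begin{remark}
In \cite{CZW} the depletion is measured relative to the solution of a modified GP equation. That solution is within $C/N$ of $\phi_t$ in $L^2$ \cite[Proposition A.2]{COS}. A unitary $\mathsf R$ with $\|\mathsf R-1\|\le C/N$ maps one to the other, and $\|e^{\Np}\Gamma(\mathsf R^{\pm1})e^{-\Np}\|\le C$ on the $N$-particle sector. The depletion bounds therefore hold for either condensate.
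\end{remark}

\subsection{Product states and trapped eigenstates}\label{sec:initial}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
\textit{Product states.} Here $\Np(0)\Psi_N=0$. The law of $\Nf$ is binomial, with mean $N\|\Theta\phi_0\|^2\le CN^{-8}$. Hence $\PP_{\Psi_N}(\Nf>m)\le(CN^{-8})^{m+1}$.

\textit{Trapped eigenstates.} Under the stated conditions on $U$, \cite[Theorem 1.2]{BBR} gives $\langle\Psi_N,e^{\kappa\Np(0)}\Psi_N\rangle\le C$ for small $\kappa>0$. It remains to prove (H2). Write $\Psi=\Psi_N$, $\phi=\phi_0$ and $\Np=\Np(0)$. Constants may now depend on $U$. We may assume $U\ge0$. The eigenvalue $E_N$ of $\Psi$ is then between $0$ and $CN$.

Let $\mathfrak h=-\Delta+U+8\pi\mathfrak a|\phi|^2$, $\Pi=\one(\mathfrak h\le N^{4/3})$ and $\cN_{\rm h}=\dG(1-\Pi)$. Since $\phi$ is an eigenfunction of $\mathfrak h$, the operators $\cN_{\rm h}$ and $\Np$ commute, and $\Pi\phi=\phi$ for large $N$. The heat kernel of $\mathfrak h$ is dominated by the free one, so $\|\Pi\|_{L^2\to L^\infty}\le CN$.

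Write $D=D_{\rm h}+D'$, where $D_{\rm h}$ annihilates two particles in the range of $1-\Pi$. In $D'$, a term containing $a(\phi)$ has squared norm at most $C\|V\|_1\|\phi\|_\infty^2N^2\|\psi\|^2$ on an $N$-particle vector $\psi$. Each other term has squared norm at most $C\|V\|_1\|\Pi\|_{L^2\to L^\infty}^2\|\Np\psi\|^2$. Thus
\[
 \|D'\psi\|^2\le CN\|(\Np+1)\psi\|^2 .
\]
Put $\Psi_j=\one(\cN_{\rm h}\ge j)\Psi$ with $j\ge2$. Pair the eigenvalue equation
\[
 \bigl(\dG(\mathfrak h)+D^*D\bigr)\Psi=\bigl(E_N+\dG(8\pi\mathfrak a|\phi|^2)\bigr)\Psi
\]
with $\Psi_j$. The right side contributes at most $CN\|\Psi_{j-1}\|^2$. The vector $D\Psi_j$ has $\cN_{\rm h}\ge j-2$, so
\[
 \operatorname{Re}\langle D\Psi_j,D\Psi\rangle
 =\|D\Psi_j\|^2+\operatorname{Re}\langle D\Psi_j,D'(\Psi_{j-2}-\Psi_j)\rangle
 \ge-\|D'(\Psi_{j-2}-\Psi_j)\|^2 .
\]
It follows that $N^{4/3}\|\Psi_j\|^2\le CN\|(\Np+1)\Psi_{j-2}\|^2$. The region $\Np>N^{1/24}$ has probability $O(N^{-\infty})$. Hence $\|\Psi_j\|^2\le CN^{-1/4}\|\Psi_{j-2}\|^2+O(N^{-\infty})$, and $\|\Psi_{2l}\|^2\le C_lN^{-l/4}$.

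Let $\psi=\one(\cN_{\rm h}<2l,\ \Np\le N^{1/24})\Psi$, so that $\|\Psi-\psi\|^2\le C_lN^{-l/4}$. With $a_x^{\rm f}=\int\Theta(x,z)a_z\dd z$,
\[
 \|\one(\Nf\ge m)\psi\|^2\le\int\|a^{\rm f}_{x_1}\cdots a^{\rm f}_{x_m}\psi\|^2\dd x_1\cdots\dd x_m .
\]
In each factor, split
\[
 \Theta=\Theta|\phi\rangle\langle\phi|+\Theta(\Pi-|\phi\rangle\langle\phi|)+\Theta(1-\Pi).
\]
Annihilation preserves the two constraints on $\psi$. Under them, the three fields have norms at most $\sqrt N\|\Theta\phi\|$, $N^{1/48}\|\Theta\Pi\|$ and $\sqrt{2l}$, as maps into $L^2(\R^3;\cF)$. Since $\mathfrak h\ge p^2$, we have $\|\Theta\Pi\|\le N^{-1/12}$. So the first two norms are $O(N^{-1/16})$. A product with $2l$ or more fields of the third kind vanishes on $\psi$. Therefore
\[
 \PP_\Psi(\Nf\ge m)\le C_lN^{-l/4}+C_{l,m}N^{-(m-2l)/8}.
\]
Take $l=4k$ and $m=16k$.
\end{proof}

\section{Discussion and outlook}\label{sec:discussion}

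Theorems~\ref{thm:moments} and~\ref{thm:examples} give every polynomial moment of the depletion for released ground states and for uncorrelated states. They say nothing about moments of the correlated energy, which \cite{CZW} also controls. Two stronger statements about the depletion are not proved here.

The first is \eqref{eq:tail} in the whole range $n\le N$. For nonincreasing $v$ it would propagate a full exponential moment. It would also imply a statement about the GP equation itself. Let $\tilde\phi_t$ solve \eqref{eq:GP} with any normalized datum in $H^6$, and put $d_t=1-|\langle\phi_t,\tilde\phi_t\rangle|^2$. Take $\Psi=\tilde\phi_0^{\otimes N}$. By Theorem~\ref{thm:examples} for $\tilde\phi$, the ratio $\Np(t)/N$ tends to $d_t$ in probability. The extended inequality would thus give $d_t\le d_0/c$, with $c$ independent of $\tilde\phi_0$. This is Lipschitz stability in $L^2$, modulo phase, under perturbations of arbitrarily large energy. The space $L^2$ is supercritical for the cubic equation in three dimensions, and we do not know whether this stability holds. A full exponential moment for the particular states of Theorem~\ref{thm:examples} may be easier, and it also remains open.

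The second is the removal of (H2) when $v$ is not monotone. The condition enters only through \eqref{eq:standing}, and any polynomial bound on $\mathfrak S_m$ would remove it. The compactness argument of Lemma~\ref{lem:cluster} gives no rate in $m$. A potential with a barrier may support long-lived clusters of many particles, so a polynomial bound may fail in that case.

\begin{thebibliography}{99}

\bibitem{BS} C. Brennecke and B. Schlein, \emph{Gross--Pitaevskii dynamics for Bose--Einstein condensates}, Anal. PDE \textbf{12} (2019), 1513--1596.

\bibitem{BK} C. Brennecke and W. Kroschinsky, \emph{Derivation of the Gross--Pitaevskii dynamics through renormalized excitation number operators}, Forum Math. Sigma \textbf{13} (2025), e107.

\bibitem{CZW} M. Chueng, K. Zhu and H. Wang, \emph{Quantum fluctuations in Bose--Einstein condensates: microscopic correlations and moment bounds}, arXiv:2610.06367 (2026).

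\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, American Mathematical Society (2003).

\bibitem{ESY} L. Erd\H os, B. Schlein and H.-T. Yau, \emph{Derivation of the Gross--Pitaevskii equation for the dynamics of Bose--Einstein condensate}, Ann. Math. \textbf{172} (2010), 291--370.

\bibitem{Pickl} P. Pickl, \emph{Derivation of the time dependent Gross--Pitaevskii equation with external fields}, Rev. Math. Phys. \textbf{27} (2015), 1550003.

\bibitem{BOS} N. Benedikter, G. de Oliveira and B. Schlein, \emph{Quantitative derivation of the Gross--Pitaevskii equation}, Commun. Pure Appl. Math. \textbf{68} (2015), 1399--1482.

\bibitem{COS} C. Caraci, J. Oldenburg and B. Schlein, \emph{Quantum fluctuations of many-body dynamics around the Gross--Pitaevskii equation}, Ann. Inst. H. Poincar\'e C \textbf{42} (2025), 1313--1374; arXiv:2308.11687.

\bibitem{NR} P. T. Nam and S. Rademacher, \emph{Exponential bounds of the condensation for dilute Bose gases}, Trans. Amer. Math. Soc. \textbf{378} (2025), 3229--3278.

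\bibitem{BBR} N. Behrmann, C. Brennecke and S. Rademacher, \emph{Exponential control of excitations for trapped BEC in the Gross--Pitaevskii regime}, Lett. Math. Phys. \textbf{115} (2025), 91; arXiv:2501.15803.

\bibitem{GRD} M. G. Ginzburg, S. Rademacher and G. De Palma, \emph{Exponential concentration of fluctuations in mean-field boson dynamics}, arXiv:2602.16658 (2026).

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{IO} R. J. Iorio and M. O'Carroll, \emph{Asymptotic completeness for multi-particle Schroedinger Hamiltonians with weak potentials}, Commun. Math. Phys. \textbf{27} (1972), 137--145.

\bibitem{Hong} Y. Hong, \emph{Strichartz estimates for $N$-body Schr\"odinger operators with small potential interactions}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 5355--5365.

\bibitem{Lav} R. Lavine, \emph{Commutators and scattering theory. I. Repulsive interactions}, Commun. Math. Phys. \textbf{20} (1971), 301--323.

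\bibitem{Sigal} I. M. Sigal, \emph{Mathematical foundations of quantum scattering theory for multiparticle systems}, Mem. Amer. Math. Soc. \textbf{16} (1978), no. 209.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Commun. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Commun. Math. Phys. \textbf{87} (1982), 429--447.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, Berlin (1987).

\bibitem{RS} I. Rodnianski and B. Schlein, \emph{Quantum fluctuations and rate of convergence towards mean field dynamics}, Commun. Math. Phys. \textbf{291} (2009), 31--61.

\bibitem{CLS} L. Chen, J. O. Lee and B. Schlein, \emph{Rate of convergence towards Hartree dynamics}, J. Stat. Phys. \textbf{144} (2011), 872--903.

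\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Commun. Pure Appl. Math. \textbf{68} (2015), 413--471.

\bibitem{BBCS} C. Boccato, C. Brennecke, S. Cenatiempo and B. Schlein, \emph{Bogoliubov theory in the Gross--Pitaevskii limit}, Acta Math. \textbf{222} (2019), 219--335.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\end{thebibliography}
\end{document}
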